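\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setenumerate[1]{itemsep=0pt,label={\textnormal{(\roman*)}}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Bn}{{\mathbb{B}^n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
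\newcommand{\ip}[2]{\langle #1,#2\rangle_\lambda}
\newcommand{\cBE}{c_{\mathrm{BE}}}
\newcommand{\cloc}{c_{\mathrm{loc}}}
\newcommand{\cconc}{c_{\mathrm{conc}}}
\newcommand{\cdich}{c_{\mathrm{dich}}}

\title[Extremals for Poincar\'e--Sobolev stability]{Poincar\'e--Sobolev stability inequalities on hyperbolic spaces: extremals for general exponents and up to the bottom of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sharp Bianchi--Egnell constant $\cBE$ of the Poincar\'e--Sobolev inequality
\[
\int_{\Bn}\bigl(|\nabla_{\Bn}f|^2-\lambda f^2\bigr)\dd v\geqslant S\norm{f}_{L^{q+1}(\Bn)}^2
\]
on hyperbolic space $\Bn$, $n\geqslant3$, for all $q$ and $\lambda$ for which this inequality has extremals. We prove that $\cBE$ is attained for every such $q$, subcritical or critical, whenever
\[
\frac{2n-3}{4}\leqslant\lambda\leqslant\frac{(n-1)^2}{4}.
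\]
Li, Shen and Wang proved attainment for $q=\frac{n+2}{n-2}$ and $\frac{n(n-2)}4<\lambda<\frac{(n-1)^2}4$. Our range includes the Hardy--Sobolev--Maz'ya inequality with the optimal Hardy constant. For each $\lambda<\frac{2n-3}4$ we prove attainment for all $q\leqslant\frac{2n+1}{2n-3}$ and for all but finitely many other $q$. The number $\frac{2n-3}4$ is the exact threshold below which the third-order term of the deficit vanishes on the third eigenspace of the linearized operator for some $q$. We also identify this eigenspace for all parameters.

\medskip
\noindent\textit{2020 Mathematics Subject Classification.} Primary 46E35, 35A23; Secondary 35B35, 35J61, 34B24.

\noindent\textit{Key words and phrases.} Poincar\'e--Sobolev inequality, Hardy--Sobolev--Maz'ya inequality, Bianchi--Egnell stability, existence of extremals, ordering of eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

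\section{Introduction}\label{sec:intro}
This article concerns the existence of extremal functions for the stability inequalities attached to the Poincar\'e--Sobolev inequalities on hyperbolic space. We first describe the earlier work on which it builds.

In $\R^n$, answering a question of Brezis and Lieb \cite{BL85}, Bianchi and Egnell \cite{BE} proved that the deficit in the sharp Sobolev inequality $\norm{\nabla f}_2^2\geqslant S_n\norm{f}_{2^*}^2$, where $2^*:=\frac{2n}{n-2}$, is at least a constant times the squared distance to the extremals. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} showed that the best such constant has order $\frac1n$. K\"onig \cite{K23,K25} proved that it is attained, by showing that it lies strictly below the values obtained near one bubble and along two separating bubbles. His method has been carried over to the Caffarelli--Kohn--Nirenberg inequality \cite{WW}, the logarithmic Sobolev inequality \cite{DS} and the Yamabe functional \cite{AKRW}. For the Hardy--Sobolev inequality, Chakraborty, Ghosh and Karmakar \cite{CGK} found a third threshold, which comes from Euclidean bubbles. The strict bound near one bubble rests on a nonzero third-order term, and this term is known to vanish in some problems \cite{CGK,K24}.

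We turn to hyperbolic space $\Bn$, $n\geqslant3$, in the ball model, with origin $o$, distance $d$ and volume element $\mathrm{d}v$. Put $\lambda_0:=\frac{n(n-2)}4$ and $\lambda_1:=\frac{(n-1)^2}4$. For $\lambda\leqslant\lambda_1$, let $\cH$ be the completion of $C_c^\infty(\Bn)$ in the norm given by
\[
\norm{f}_\lambda^2:=\int_{\Bn}\bigl(|\nabla_{\Bn}f|^2-\lambda f^2\bigr)\dd v,
\]
and let $\ip{\cdot}{\cdot}$ be its inner product. The space $\cH$ equals $H^1(\Bn)$ if $\lambda<\lambda_1$, and it is not contained in $L^2(\Bn)$ if $\lambda=\lambda_1$. For $1<q\leqslant2^*-1$ the \emph{Poincar\'e--Sobolev inequality}
\begin{equation}\label{eq:PS}
\norm{f}_\lambda^2\geqslant S\norm{f}_{q+1}^2\qquad(f\in\cH)
\end{equation}
holds with a sharp constant $S=S(n,q,\lambda)>0$. We call $(q,\lambda)$ \emph{admissible} if
\[
1<q<2^*-1,\quad\lambda\leqslant\lambda_1,\qquad\text{or}\qquad q=2^*-1,\quad n\geqslant4,\quad\lambda_0<\lambda\leqslant\lambda_1 .
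\]
Mancini and Sandeep \cite{MS} proved that \eqref{eq:PS} has extremals exactly for these parameters; see also \cite{BFL,TT} for $q=2^*-1$ and $\lambda=\lambda_1$. They also proved that the equation
\begin{equation}\label{eq:EL}
-\Delta_{\Bn}\cU-\lambda\cU=\cU^q
\end{equation}
then has a unique positive solution $\cU\in\cH$ up to isometries. It is smooth and radial about a point, which we take to be $o$, and $\cU'(r)<0$ for $r>0$. With $\cU_\xi:=\cU(d(\cdot,\xi))$, the nonzero extremals form the cone $\cZ:=\{c\,\cU_\xi:c\neq0,\ \xi\in\Bn\}$.

Let $(q,\lambda)$ be admissible. We write $\delta(f)^2:=\norm f_\lambda^2-S\norm f_{q+1}^2$ for the deficit, measure distances in $\norm\cdot_\lambda$, and put $\sigma(f):=\dist(f,\cZ)^2/\norm f_\lambda^2$. The \emph{stability constant} and its local version are
\[
\cBE:=\inf_{f\in\cH\setminus(\cZ\cup\{0\})}\frac{\delta(f)^2}{\dist(f,\cZ)^2},\qquad
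\cloc:=\lim_{s\downarrow0}\ \inf_{0<\sigma(f)\leqslant s}\frac{\delta(f)^2}{\dist(f,\cZ)^2}.
\]
Bhakta, Ganguly, Karmakar and Mazumdar \cite{BGKM} proved $\cBE>0$ for all admissible parameters with $\lambda<\lambda_1$, using the nondegeneracy theorem of Ganguly and Sandeep \cite{GS}. For stability of the equation \eqref{eq:EL}, see \cite{BGKM,WYY}. The work closest to ours is that of Li, Shen and Wang \cite{LSW}. For $q=2^*-1$ and $\lambda_0<\lambda<\lambda_1$, they obtained an explicit lower bound and three strict upper bounds for $\cBE$, and they proved that $\cBE$ is attained.

We study the strict upper bounds and attainment for all admissible parameters. The first step is to understand the linearized problem
\begin{equation}\label{eq:lin}
(-\Delta_{\Bn}-\lambda)\Psi=\mu\,\cU^{q-1}\Psi,\qquad\Psi\in\cH.
\end{equation}
Let $\mu_1<\mu_2<\mu_3<\cdots$ be its distinct eigenvalues, and let $\mu_{\ell,j}$ be the $j$-th eigenvalue with angular degree $\ell$. In the range of \cite{LSW} it is shown there that $\mu_3=\min\{\mu_{0,2},\mu_{2,1}\}$, and both possibilities are then treated. Our first result decides between them. Put
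\[
\beta_\pm:=\frac{n-1}2\pm\sqrt{\lambda_1-\lambda},\qquad\mu_*:=\frac{q(3q-1)}{q+1}.
\]

\begin{theorem}\label{thm:local}
For all admissible $(q,\lambda)$ we have $\mu_1=1$, $\mu_2=q$ and $\cloc=1-\frac q{\mu_3}$. Moreover,
\begin{enumerate}
\item if $(q-1)\beta_+>2$, then $\mu_3=\mu_{0,2}<\mu_*<\mu_{2,1}$;
\item if $(q-1)\beta_+=2$, then $\mu_3=\mu_{0,2}=\mu_*=\mu_{2,1}$;
\item if $(q-1)\beta_+<2$, then $\mu_3=\mu_{2,1}<\mu_*<\mu_{0,2}$.
\end{enumerate}
In particular $0<\cloc\leqslant\frac{2(q-1)}{3q-1}$, with equality exactly in case \textnormal{(ii)}.
\end{theorem}

The critical exponent always falls under (i). So in that case $\mu_3$ is simple, its eigenfunction is radial, and $\cloc<\frac4{n+4}$.

As in \cite{LSW}, we speak of the local, concentration and dichotomy \emph{channels} through which a minimizing sequence might degenerate. The thresholds of the last two are
\[
\cconc:=\begin{cases}1-S/S_n,&q=2^*-1,\\ 1,&q<2^*-1,\end{cases}\qquad\cdich:=2-2^{\frac2{q+1}}.
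\]
For $\lambda\leqslant\lambda_1$, let $\cE_\lambda$ be the set of $q$ such that $(q,\lambda)$ is admissible and
\[
\int_{\Bn}\cU^{q-2}\Psi^3\dd v=0\quad\text{for every eigenfunction $\Psi$ with eigenvalue $\mu_3$}.
\]
These are the exponents at which K\"onig's third-order argument gives no information. Put
\[
\lambda_\flat:=\frac{2n-3}4\leqslant\lambda_0,\qquad q_\flat:=\frac{2n+1}{2n-3}.
\]

\begin{theorem}\label{thm:strict}
The set $\cE_\lambda$ is empty if and only if $\lambda\geqslant\lambda_\flat$. For $\lambda<\lambda_\flat$ it is finite, and each of its elements satisfies $q>q_\flat$ and $\lambda<\frac{2(n-1)}{q+3}$. If $(q,\lambda)$ is admissible and $q\notin\cE_\lambda$, then
\[
\cBE<\min\{\cloc,\cconc,\cdich\}.
\]
\end{theorem}

These bounds lead to our main result.

\begin{theorem}\label{thm:main}
Let $n\geqslant3$ and let $(q,\lambda)$ be admissible. Then $\cBE>0$. If $q\notin\cE_\lambda$, then $\cBE$ is attained by a function in $\cH\setminus(\cZ\cup\{0\})$. In particular, it is attained
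\begin{enumerate}
\item for every admissible $q$, if $\frac{2n-3}4\leqslant\lambda\leqslant\frac{(n-1)^2}4$;
\item for every $\lambda\leqslant\frac{(n-1)^2}4$, if $1<q\leqslant\frac{2n+1}{2n-3}$;
\item for all but finitely many admissible $q$, for each fixed $\lambda\leqslant\frac{(n-1)^2}4$.
\end{enumerate}
If $q\in\cE_\lambda$, then $\cBE$ is attained or $\cBE=1-q/\mu_{0,2}$.
\end{theorem}

In the half-space model, the substitution $f=x_n^{(n-2)/2}u$ with $\Lambda=\lambda-\lambda_0$ turns (i) into the following statement.

\begin{corollary}\label{cor:HSM}
Let $-\frac{(n-1)(n-3)}4\leqslant\Lambda\leqslant\frac14$. Whenever the Hardy--Sobolev--Maz'ya inequality
\[
\int_{\R^n_+}\Bigl(|\nabla u|^2-\Lambda\frac{u^2}{x_n^2}\Bigr)\dd x\geqslant S\Bigl(\int_{\R^n_+}x_n^{\frac{(n-2)(q+1)}2-n}|u|^{q+1}\dd x\Bigr)^{\frac2{q+1}},\qquad 1<q\leqslant2^*-1,
\]
has extremals, its stability constant with respect to the norm on the left is positive and attained. This includes the case $\Lambda=\frac14$, $q=2^*-1$, $n\geqslant4$.
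\end{corollary}

\begin{remark}
We do not know whether $\cBE$ is attained at the finitely many exponents in $\cE_\lambda$ when $\lambda<\lambda_\flat$. Theorem~\ref{thm:strict} shows that $\lambda_\flat$ is the exact limit of the third-order argument; we do not claim that attainment fails below it. Explicit lower bounds for $\cBE$ are not considered here.
\end{remark}

The main work lies in the local channel. A change of variables brings the radial equation to the form $\ddot w=Vw-w^q$. At the critical exponent $V$ is decreasing, and this is what drives \cite[Lemma~5.9]{LSW}. For subcritical exponents $V$ may be a well, and the radial cubic integral takes both signs. We keep from \cite{LSW} the idea of comparing the two flanks of $w$ at equal heights, and add two comparison principles. The first says that the sign of the cubic integral is determined as soon as one flank of $w$ is steeper than the other at every height. The second says that $w$ inherits this property from the well $V$, for which it can be checked by hand. Theorem~\ref{thm:local} covers the cases with $\lambda\geqslant\lambda_\flat$ that these principles leave out. It is a level-ordering result in the spirit of \cite{BGM}, and its proof uses a trace-free Hessian of the kind introduced by Obata \cite{Obata}.

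Section~\ref{sec:prelim} contains the facts on the ground state that we need, including its nondegeneracy at $\lambda=\lambda_1$. Theorems~\ref{thm:local}, \ref{thm:strict} and~\ref{thm:main} are proved in Sections~\ref{sec:local}, \ref{sec:strict} and~\ref{sec:exist}, respectively.

\section{Preliminaries}\label{sec:prelim}
From now on $n\geqslant3$, the pair $(q,\lambda)$ is admissible, and functions are real-valued. We use polar coordinates $(r,\theta)$ about $o$, in which $\mathrm{d}v=\sinh^{n-1}r\dd r\dd\theta$ and $\Delta_{\Bn}f=f''+(n-1)\coth r\,f'$ for radial $f$. Positive constants $c$, $C$ may depend on $n,q,\lambda$, and $f\asymp g$ means $cg\leqslant f\leqslant Cg$. The space $\cH$ embeds continuously in $H^1_{\mathrm{loc}}(\Bn)$ and in $L^p(\Bn)$ for $2<p\leqslant2^*$.

\subsection{The ground state}
\begin{lemma}\label{lem:decay}
Let $R(r)Y(\theta)\in\cH\setminus\{0\}$ solve \eqref{eq:lin}, where $Y$ is a spherical harmonic. Then $\e^{\beta_+r}R(r)$ has a finite nonzero limit as $r\to\infty$, and $R'/R=-\beta_++O(\e^{-\ve r})$ for some $\ve>0$. This applies in particular to $\cU$.
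\end{lemma}
\begin{proof}
Let $Y$ have degree $\ell$ and unit $L^2$ norm, and put $u:=(\sinh r)^{\frac{n-1}2}R$ and $\kappa:=\sqrt{\lambda_1-\lambda}$. If $RY\in C_c^\infty(\Bn)$, then
\begin{equation}\label{eq:form}
\norm{RY}_\lambda^2=\int_0^\infty\Bigl(u'^2+\kappa^2u^2+\frac{\ell(\ell+n-2)+\frac14(n-1)(n-3)}{\sinh^2r}\,u^2\Bigr)\dd r .
\end{equation}
All terms are nonnegative, so $u'\in L^2(0,\infty)$ whenever $RY\in\cH$. For the ground state this gives $\cU=O(\sqrt r\,\e^{-(n-1)r/2})$ at infinity. Hence \eqref{eq:lin} takes the form $u''=(\kappa^2+O(\e^{-\ve r}))u$. By the usual Volterra iteration, this equation has a solution $\e^{-\kappa r}(1+O(\e^{-\ve r}))$ with logarithmic derivative $-\kappa+O(\e^{-\ve r})$. Reduction of order gives a second solution, whose derivative is comparable to $\e^{\kappa r}$, also when $\kappa=0$. Since $u'\in L^2$, the function $u$ is a multiple of the first one.
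\end{proof}

We shall work with
\[
y:=-\frac{\cU'}{\cU},\qquad\eta:=y\coth r,\qquad z:=\cU^{q-1},\qquad\omega:=\cU^2\sinh^{n-1}r,
\]
which are positive for $r>0$. Equation \eqref{eq:EL} and its derivative give
\begin{gather}
y'=y^2-(n-1)\eta+\lambda+z,\qquad z'=-(q-1)yz,\label{eq:riccati}\\
(\omega y')'=\omega y\Bigl(\frac{n-1}{\sinh^2r}-(q-1)z\Bigr).\label{eq:yy}
\end{gather}
At the origin $y'(0)=\eta(0)=\frac1n(\lambda+z(0))$. This number is positive, because if it vanished then $\cU$ would be constant. As $r\to\infty$, Lemma~\ref{lem:decay} and \eqref{eq:riccati} give
\begin{equation}\label{eq:asym}
|y-\beta_+|+|y'|+|y''|=O(\e^{-\ve r}),\qquad\omega=O(1),\qquad\omega z\asymp\e^{-((q+1)\beta_+-n+1)r}.
\end{equation}
Note that $(q+1)\beta_+>n-1$.

\subsection{Elementary identities}
Put $I:=\norm\cU_\lambda^2=\norm\cU_{q+1}^{q+1}=S^{\frac{q+1}{q-1}}$. By \eqref{eq:EL},
\begin{equation}\label{eq:pair}
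\ip f{\cU_\xi}=\int_{\Bn}f\,\cU_\xi^q\dd v\qquad(f\in\cH).
\end{equation}
Approximating $f$ by compactly supported functions, we see that this pairing tends to $0$ as $d(o,\xi)\to\infty$. Let $m(f):=I^{-1/2}\sup_\xi|\ip f{\cU_\xi}|$. Minimization over the amplitude and H\"older's inequality give
\begin{equation}\label{eq:m}
\dist(f,\cZ)^2=\norm f_\lambda^2-m(f)^2,\qquad m(f)^2\leqslant S\norm f_{q+1}^2 .
\end{equation}
The set $\cZ\cup\{0\}$ is closed, being the zero set of $\delta$.

Since $y$, $y'$ and $\eta$ are bounded, the gradient and the Hessian of $\cU$ are bounded by $C\cU$. The function $\cU_\xi(x)$ is symmetric in $x$ and $\xi$. So for $\xi$ in a compact set, the $\xi$-derivatives of $\cU_\xi^q(x)$ of order at most two are bounded by a constant times $\cU^q(x)$. By dominated convergence, $\xi\mapsto\cU_\xi^q$ is $C^2$ into $L^{(q+1)/q}(\Bn)$. By \eqref{eq:pair}, $\xi\mapsto\cU_\xi$ is then $C^2$ into $\cH$, and
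\[
\Phi_i:=\partial_{\xi_i}\cU_\xi\big|_{\xi=o}=-2\,\cU'(r)\theta_i\qquad(1\leqslant i\leqslant n)
\]
solve \eqref{eq:lin} with $\mu=q$.

\subsection{The linearized spectrum}\label{ss:spec}
The form $\int\cU^{q-1}f^2\dd v$ is compact on $\cH$, by Rellich's theorem on a large ball and H\"older's inequality outside it. So \eqref{eq:lin} has discrete spectrum, and we may separate variables. In each degree $\ell$ the radial factor of an eigenfunction is determined, up to a constant, by its eigenvalue and by regularity at the origin. The first radial factor is the only one without a change of sign. Hence $\mu_{0,1}=1$ and $\mu_{1,1}=q$. By \eqref{eq:form} and the min--max principle, $\mu_{\ell,j}$ is strictly increasing in $\ell$.

If $\cU g(r)Y(\theta)$ is an eigenfunction of degree $\ell$, then
\begin{equation}\label{eq:g}
-(\omega g')'+\frac{\ell(\ell+n-2)}{\sinh^2r}\,\omega g=(\mu-1)\,\omega zg .
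\end{equation}
By Lemma~\ref{lem:decay}, $g$ has a finite nonzero limit at infinity, and $\omega g'\to0$ at both ends.

We reserve the letter $h$ for the function $g$ that belongs to $\mu_{0,2}$, normalized by $h(0)=1$. By Courant's nodal theorem in the radial class, $h$ changes sign exactly once. Put $\gamma:=\mu_{0,2}-1>0$ and $F:=-\omega h'$. Then $F'=\gamma\omega zh$, and $F$ vanishes at both ends. Together with \eqref{eq:asym} this gives
\begin{equation}\label{eq:F}
F>0\ \text{ on }(0,\infty),\qquad F=O(r^n)\ \ (r\to0),\qquad F=O(\omega z)\ \ (r\to\infty).
\end{equation}

\subsection{The Liouville change of variables}\label{ss:liouville}
We use the substitution and the energy from the uniqueness proofs in \cite{KL,MS}. Let
\[
\alpha:=\frac{2(n-1)}{q+3},\qquad a:=(q-1)\alpha\in(0,2],\qquad\bar a:=2-a .
\]
Then $\alpha<\frac{n-1}2$ and $2\alpha+\frac a2=n-1$. Define an increasing function $t$ of $r$ by $\mathrm{d}t=(\sinh r)^{-a/2}\dd r$, denote $t$-derivatives by dots, and put $w:=(\sinh r)^\alpha\,\cU$. Equation \eqref{eq:EL} becomes
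\begin{equation}\label{eq:w}
\ddot w=Vw-w^q,\qquad V:=A(\sinh r)^{a}+B(\sinh r)^{-\bar a},
\end{equation}
where
\[
A:=\alpha(n-1-\alpha)-\lambda,\qquad B:=\alpha(n-2-\alpha)>0 .
\]
The equations for $h$ become $F=-w^2\dot h$ and $\dot F=\gamma w^{q+1}h$.

We have $\bar a=0$ only for $q=2^*-1$, and then $A=\lambda_0-\lambda<0$. Hence there are two cases. If $A\leqslant0$, then $\dot V<0$ everywhere. If $A>0$, then $\bar a>0$ and $V$ is a \emph{well}: it is positive, and $\dot V$ vanishes exactly once, changing sign from negative to positive. Set
\[
E:=\frac12\dot w^2-\frac12Vw^2+\frac{w^{q+1}}{q+1},\qquad\text{so that}\qquad\dot E=-\frac12\dot Vw^2 .
\]

\begin{lemma}\label{lem:E}
The function $E$ is positive and tends to $0$ as $r\to0$. The function $w$ tends to $0$ at both ends and has exactly one critical point. If $A>0$, then $\dot w\to0$ at both ends.
\end{lemma}
\begin{proof}
Since $0<\alpha<\beta_+$, we have $w\to0$ at both ends. Moreover
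\begin{equation}\label{eq:wdot}
\dot w=(\sinh r)^{a/2}(\alpha\coth r-y)\,w,
\end{equation}
and $2\alpha+a=2(n-1-\alpha)>2$. As $r\to0$ we therefore have $\dot w^2+|V|w^2=O(r^{2\alpha+a-2})\to0$. If $A\leqslant0$, then $E$ increases from $0$. If $A>0$, then $n-1-\alpha<\beta_+$, so $\dot w^2+Vw^2=O(\e^{(2\alpha+a-2\beta_+)r})\to0$ as $r\to\infty$. In this case $E$ increases from $0$ and then decreases to $0$. In both cases $E>0$.

At a critical point of $w$, the inequality $E>0$ gives $w^{q-1}>\frac{q+1}2V$. Hence $w^{q-1}>V$ and $\ddot w<0$ there. So all critical points are strict local maxima, and there is only one.
\end{proof}

The next lemma is due to Ganguly and Sandeep \cite{GS} for $\lambda<\lambda_1$. We include a short proof that covers $\lambda=\lambda_1$.

\begin{lemma}\label{lem:nondeg}
We have $\mu_{0,2}>q$. Consequently $\mu_1=1$ and $\mu_2=q$, with eigenspaces spanned by $\cU$ and by $\Phi_1,\dots,\Phi_n$. Moreover $\mu_3=\min\{\mu_{0,2},\mu_{2,1}\}$, and no other $\mu_{\ell,j}$ equals $\mu_3$.
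\end{lemma}
\begin{proof}
The equations for $w$, $h$ and $F$ give
\[
\frac{\mathrm d}{\mathrm dt}\Bigl(\frac{F\dot w}w-\frac\gamma{q+1}w^{q+1}h\Bigr)=F\Bigl(\frac{\mu_{0,2}-q}{q+1}\,w^{q-1}-\frac{2E}{w^2}\Bigr).
\]
The function being differentiated tends to $0$ at both ends, by \eqref{eq:F}, \eqref{eq:wdot} and the identity $\omega z(\sinh r)^{a/2}=w^{q+1}$. If $\mu_{0,2}\leqslant q$, it would be strictly decreasing, which is impossible. The other assertions follow from the strict monotonicity of $\mu_{\ell,j}$ in $\ell$ and in $j$.
\end{proof}

\section{Sharp local stability}\label{sec:local}
In this section we prove Theorem~\ref{thm:local}. Put
\[
b:=\frac2{q-1},\qquad\varsigma:=\sgn(b-\beta_+),\qquad D:=y'-\eta+\frac{y^2}b .
\]
With $P:=\cU^{-1/b}$ we have $D=b(P''-\coth r\,P')/P$, so $D$ measures the trace-free Hessian of $P$. We find the sign of $D$, and then use it to compare both $\mu_{0,2}$ and $\mu_{2,1}$ with $\mu_*$.

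\subsection{The sign of the trace-free Hessian}
\begin{lemma}\label{lem:D}
If $\varsigma\neq0$, then $\varsigma D\leqslant0$ and $D\not\equiv0$. If $\varsigma=1$, then also $\eta<b$.
\end{lemma}
\begin{proof}
We derive a first-order system and then distinguish the cases $b\geqslant\beta_-$ and $b<\beta_-$.

\emph{Step 1: the system.} Let
\[
k:=2b+2-n\geqslant0,\qquad\Theta:=2(b-\beta_+)(b-\beta_-)=2\lambda-2b(n-1-b).
\]
From \eqref{eq:riccati} and $\eta'=(y'-\eta)\coth r+y$ we get
\[
D'+(n\coth r-2y)D=\frac yb\bigl(k(\eta-b)+\Theta\bigr),\qquad\eta'+\frac yb(\eta-b)=D\coth r .
\]
Put $X:=\cU^2D\sinh^nr$, $J:=P(\eta-b)$ and $N:=kJ+\Theta P$. Since $P'=Py/b$,
\begin{equation}\label{eq:system}
X'=\frac{\cU^2y\sinh^nr}{bP}\,N,\qquad J'=PD\coth r,\qquad N'=P\Bigl(kD\coth r+\frac{\Theta y}b\Bigr).
\end{equation}
Also $X(0)=0$. By \eqref{eq:asym}, $D\to\beta_+(\beta_+-b)/b$ at infinity. So $D\not\equiv0$, and $\varsigma X<0$ for large $r$.

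\emph{Step 2: the case $b\geqslant\beta_-$.} Here $\varsigma\Theta\geqslant0$. Moreover $k>0$, because $k=0$ means $q=2^*-1$, and then $\lambda>\lambda_0$ gives $b=\frac{n-2}2<\beta_-$. Suppose that $\varsigma X$ has a positive maximum. At that point $N=0$ and $\varsigma N'>0$, so $\varsigma X''>0$, a contradiction. Hence $\varsigma D\leqslant0$.

If $\varsigma=1$, then $\Theta>0$, and $X\leqslant0$ forces $N(0)\leqslant0$. Thus $J(0)<0$. Since $J$ is nonincreasing, $\eta<b$ everywhere.

\emph{Step 3: the case $b<\beta_-$.} Here $\varsigma=-1$ and $\Theta>0$. The system \eqref{eq:system} holds for every regular radial solution of \eqref{eq:EL}, as long as it is positive. For such a solution,
\begin{equation}\label{eq:prop}
\eta(0)\geqslant b\quad\Longrightarrow\quad D>0\ \text{ and }\ \eta>b\quad\text{for }r>0 .
\end{equation}
Indeed, $N$ and $y$ are positive for small $r>0$. While they are positive, $X$, $J$ and $N$ strictly increase, and $J>0$ keeps $y$ positive. It therefore suffices to show that the ground state has $\eta(0)\geqslant b$.

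Suppose $\eta(0)<b$. Let $\tilde\cU$ be the regular radial solution with $\tilde\cU(0)^{q-1}=nb-\lambda>z(0)$, and mark its quantities by tildes. Then $\tilde\eta(0)=b$. By \eqref{eq:prop}, $\tilde\eta>b$, so $\tilde z\cosh^2r$ decreases from its initial value $nb-\lambda=b(b+1)-\frac\Theta2$. Equation \eqref{eq:riccati} now gives
\[
\tilde\eta'\tanh r=(\beta_+-\tilde\eta)(\beta_--\tilde\eta)+\frac{\tilde z\cosh^2r-\tilde\eta(\tilde\eta+1)}{\cosh^2r}<(\beta_+-\tilde\eta)(\beta_--\tilde\eta).
\]
Hence $\tilde\eta$ never reaches $\beta_-$, and $\tilde\cU$ is positive on $[0,\infty)$. The same inequality gives $\bigl((\beta_+-\tilde\eta)^{-1}\bigr)'<\coth r$, so $\tilde y<\tilde\eta\leqslant\beta_+-c/r$ for large $r$. By \eqref{eq:asym}, $\tilde y<y$ for large $r$.

We finish with a comparison of energies as in \cite{KL,SW}. The ratio $\varrho:=\tilde\cU/\cU$ satisfies
\[
(\omega\varrho')'=\omega z(\varrho-\varrho^q),\qquad\varrho(0)>1 .
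\]
So $\varrho'<0$ for small $r>0$, while $\varrho'>0$ for large $r$. Let $r_*$ be the first positive zero of $\varrho'$. The equation forces $\varrho(r_*)<1$. The function $\varrho^2E-\tilde E$ tends to $0$ as $r\to0$, and its derivative is $2\varrho\varrho'E<0$ on $(0,r_*)$. But its value at $r_*$ is $(\varrho^2-\varrho^{q+1})w^{q+1}/(q+1)>0$. This contradiction proves Lemma~\ref{lem:D}.
\end{proof}

\subsection{The spectral level \texorpdfstring{$\mu_3$}{mu3}}
\begin{proposition}\label{prop:order}
We have $\sgn(\mu_{0,2}-\mu_*)=\sgn(\mu_*-\mu_{2,1})=\varsigma$.
\end{proposition}
\begin{proof}
We express the two differences as weighted averages, and then determine the signs of the integrands. All boundary terms below vanish by \eqref{eq:asym} and Section~\ref{ss:spec}. Note that $\mu_*-q=\frac{2q(q-1)}{q+1}=\frac{2q}{b+1}$.

\emph{Step 1: degree two.} For radial $f$ let $Tf:=f''-\coth r\,f'$. In the variable $s=\cosh r$ we have $Tf=(s^2-1)f_{ss}$ and $\Delta_{\Bn}f=(s^2-1)f_{ss}+nsf_s$. It follows that
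\[
\Bigl(\Delta_{\Bn}-\frac{2n}{\sinh^2r}\Bigr)Tf=T\Delta_{\Bn}f .
\]
We apply $T$ to \eqref{eq:EL}. The function $H:=T\cU/\cU=\frac{q+1}2y^2-D$ then satisfies
\[
-(\omega H')'+\frac{2n}{\sinh^2r}\,\omega H=(q-1)\,\omega z\,(H+qy^2).
\]
Let $g>0$ be the solution of \eqref{eq:g} that belongs to $\mu_{2,1}$. Testing with $g$ gives $(\mu_{2,1}-q)\int\omega zHg=q(q-1)\int\omega zy^2g$, that is,
\begin{equation}\label{eq:two}
\frac{q+1}2(\mu_{2,1}-\mu_*)\int_0^\infty\omega zy^2g\dd r=(\mu_{2,1}-q)\int_0^\infty\omega zDg\dd r .
\end{equation}

\emph{Step 2: degree zero.} By \eqref{eq:riccati}, $(\omega yz)'=\omega z(\lambda+z-qy^2)$. We multiply by $\gamma h$, use $\gamma\omega zh=F'$, and integrate both sides by parts. This gives
\[
\gamma\int_0^\infty Fyz\dd r=\int_0^\infty F\bigl((q-1)yz+2qyy'\bigr)\dd r .
\]
In terms of the smooth radial function $\Omega:=(b+1)y'/z-1$, this reads
\begin{equation}\label{eq:zero}
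(\mu_{0,2}-\mu_*)\int_0^\infty Fyz\dd r=\frac{2q}{b+1}\int_0^\infty Fyz\,\Omega\dd r .
\end{equation}
From \eqref{eq:riccati} and $\eta'=y'\coth r-y\sinh^{-2}r$ we compute
\[
\frac{\Omega'}{b+1}=\frac{2y}b\,\Omega-(n-1)\frac{\eta'}z,\qquad
\Bigl(\frac{\eta'}z\Bigr)'=\coth r\,\frac{\Omega'}{b+1}-\frac{2D}{z\sinh^2r}.
\]
Eliminating $\eta'/z$, we obtain
\begin{equation}\label{eq:Omega}
\frac1{b+1}\Delta_{\Bn}\Omega-\frac2b\bigl(y\Omega'+y'\Omega\bigr)=\frac{2(n-1)D}{z\sinh^2r}.
\end{equation}

\emph{Step 3: the case $\varsigma=0$.} The function $(b(b+1))^{b/2}(\cosh r)^{-b}$ solves \eqref{eq:EL}. It lies in $\cH$, as one sees from \eqref{eq:form} by cutting it off between $r=R$ and $r=2R$ and letting $R\to\infty$. By uniqueness it equals $\cU$. So $y=b\tanh r$ and $D=\Omega=0$, and \eqref{eq:two} and \eqref{eq:zero} give $\mu_{2,1}=\mu_{0,2}=\mu_*$.

\emph{Step 4: the case $\varsigma\neq0$.} Since $\mu_{2,1}>q$, Lemma~\ref{lem:D} and \eqref{eq:two} give $\sgn(\mu_*-\mu_{2,1})=\varsigma$. By \eqref{eq:zero}, it remains to show that $\varsigma\Omega\geqslant0$ and $\Omega\not\equiv0$.

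Let $\varsigma=-1$. Then $z\sinh^2r\to0$ at infinity. By \eqref{eq:yy}, $\omega y'$ increases to $0$ for large $r$, so $\Omega<0$ there. At a positive maximum of $\Omega$ on $\Bn$ we would have $y'>0$, and the left-hand side of \eqref{eq:Omega} would be negative. This contradicts $D\geqslant0$.

Let $\varsigma=1$. Since $y<\eta<b$ and $\beta_+<b$, the function $z\sinh^2r$ increases strictly from $0$ to $\infty$. By \eqref{eq:yy}, $\omega y'$ first increases and then decreases. It vanishes at both ends, so $y'>0$; this holds at $r=0$ too. By l'H\^opital's rule,
\[
\lim_{r\to\infty}\frac{\omega y'}{\omega z}=\frac{(q-1)\beta_+}{(q+1)\beta_+-n+1}>\frac{q-1}{q+1}=\frac1{b+1},
\]
so $\Omega>0$ for large $r$. At a negative minimum of $\Omega$ the left-hand side of \eqref{eq:Omega} would be positive, which contradicts $D\leqslant0$. The proof of Proposition~\ref{prop:order} is complete.
\end{proof}

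\subsection{Proof of Theorem~\ref{thm:local}}
The following expansion is that of \cite{K23} and \cite[Lemma~5.7]{LSW}.

\begin{lemma}\label{lem:expand}
Let $\Psi$ be an eigenfunction with eigenvalue $\mu_3$ and $\norm\Psi_\lambda=1$. As $\ve\to0$, the function $f_\ve:=\cU+\ve\Psi$ satisfies
\[
\frac{\delta(f_\ve)^2}{\dist(f_\ve,\cZ)^2}=1-\frac q{\mu_3}-\frac{q(q-1)}3\,\ve\int_{\Bn}\cU^{q-2}\Psi^3\dd v+O(\ve^2).
\]
\end{lemma}
\begin{proof}
Put $G_\ve(\xi):=\ip{f_\ve}{\cU_\xi}$. The function $G_0(\xi)=I-\frac12\norm{\cU-\cU_\xi}_\lambda^2$ is positive and tends to $0$ at infinity. Its only maximum point is $o$, and this maximum is nondegenerate because the $\Phi_i$ are linearly independent. We have $G_\ve\to G_0$ uniformly and in $C^2_{\mathrm{loc}}$, while $G_\ve(o)=I$ and $\nabla G_\ve(o)=0$ by orthogonality. So $\sup|G_\ve|=I$ for small $\ve$. Since $\norm{f_\ve}_\lambda^2=I+\ve^2$, \eqref{eq:m} gives $\dist(f_\ve,\cZ)^2=\ve^2$.

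By Lemma~\ref{lem:decay}, $\Psi/\cU$ is bounded. Taylor's formula therefore gives
\[
\norm{f_\ve}_{q+1}^{q+1}=I+\frac{q(q+1)}{2\mu_3}\ve^2+\frac{(q+1)q(q-1)}6\ve^3\int_{\Bn}\cU^{q-2}\Psi^3\dd v+O(\ve^4).
\]
The claim follows on raising this to the power $\frac2{q+1}$ and using $S=I^{\frac{q-1}{q+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The assertions on the eigenvalues follow from Lemma~\ref{lem:nondeg} and Proposition~\ref{prop:order}. Lemma~\ref{lem:expand} gives $\cloc\leqslant1-q/\mu_3$.

Conversely, let $\sigma(f)>0$ be small. The supremum defining $m(f)$ is attained. After an isometry and multiplication by a constant, $f=\cU+\psi$, where $\psi$ is orthogonal to $\cU,\Phi_1,\dots,\Phi_n$ and $\norm\psi_\lambda^2=\dist(f,\cZ)^2=I\sigma(f)/(1-\sigma(f))$. The functional $\norm\cdot_{q+1}^{q+1}$ is $C^2$ on $L^{q+1}(\Bn)$. Hence, by Lemma~\ref{lem:nondeg},
\[
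\delta(f)^2=\norm\psi_\lambda^2-q\int_{\Bn}\cU^{q-1}\psi^2\dd v+o(\norm\psi_\lambda^2)\geqslant\Bigl(1-\frac q{\mu_3}-o(1)\Bigr)\norm\psi_\lambda^2
\]
as $\sigma(f)\to0$. Finally, $1-q/\mu_*=\frac{2(q-1)}{3q-1}$.
\end{proof}

\section{Strict upper bounds}\label{sec:strict}
Here we prove Theorem~\ref{thm:strict}. The first two channels are handled for all admissible parameters with the test functions of \cite{K25} and \cite[Propositions~5.2 and~5.4]{LSW}. The new arguments are in Section~\ref{ss:localchannel}.

\subsection{The concentration channel}
\begin{proposition}\label{prop:conc}
If $q=2^*-1$, then $\cBE<\cconc$.
\end{proposition}
\begin{proof}
Let $v_\ve$ be the product of $(\ve/(\ve^2+|x|^2))^{\frac{n-2}2}$ with a fixed smooth cutoff that equals $1$ near $0$ and is supported in $\{|x|<\frac12\}$. Put $f_\ve:=(\frac{1-|x|^2}2)^{\frac{n-2}2}v_\ve$. By conformal covariance, $\norm{f_\ve}_{2^*}$ equals the Euclidean $L^{2^*}$ norm of $v_\ve$, and
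\[
\norm{f_\ve}_\lambda^2=\int|\nabla v_\ve|^2\dd x-4(\lambda-\lambda_0)\int\frac{v_\ve^2}{(1-|x|^2)^2}\dd x .
\]
Let $\theta_\ve:=\ve^2$ if $n\geqslant5$ and $\theta_\ve:=\ve^2|\log\ve|$ if $n=4$. The estimates of Brezis and Nirenberg \cite[proof of Lemma~1.1]{BN} state that, as $\ve\to0$,
\[
\norm{f_\ve}_{2^*}\asymp1,\qquad\int|\nabla v_\ve|^2\dd x=S_n\norm{f_\ve}_{2^*}^2+O(\ve^{n-2}),\qquad\int v_\ve^2\dd x\asymp\theta_\ve .
\]
Since $\ve^{n-2}=o(\theta_\ve)$, we get $\delta(f_\ve)^2/\norm{f_\ve}_\lambda^2\leqslant\cconc-c\,\theta_\ve$. By \eqref{eq:pair}, $m(f_\ve)^2\leqslant C\norm{f_\ve}_1^2=O(\ve^{n-2})$, so $\sigma(f_\ve)=1-o(\theta_\ve)$. Dividing the first estimate by the second proves the claim.
\end{proof}

\subsection{The dichotomy channel}
\begin{proposition}\label{prop:dich}
We have $\cBE<\cdich<1$.
\end{proposition}
\begin{proof}
The overlap $\phi(L):=\ip\cU{\cU_\xi}$ depends only on $L=d(o,\xi)$. It is positive, less than $\phi(0)=I$ for $L>0$, and tends to $0$ as $L\to\infty$. Since $y$ is bounded, $\log\phi$ is Lipschitz. Integrating $\cU^q\cU_\xi$ over the unit ball about $o$ gives $\phi(L)\geqslant c\,\e^{-\beta_+L}$. We test with $f:=\cU+\cU_\xi$ and let $L\to\infty$.

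\emph{Step 1: the deficit.} Let $s$ be the coordinate along the geodesic through $o$ and $\xi$, and let $\zeta$ be the distance to this geodesic. Then $\cosh d(\cdot,o)=\cosh\zeta\cosh s$ and $\cosh d(\cdot,\xi)=\cosh\zeta\cosh(s-L)$, and the volume density is $\cosh\zeta\sinh^{n-2}\zeta$. With $\nu:=\frac{q+1}2\beta_+>\beta_+\geqslant\frac{n-1}2$ we obtain
\[
\int_{\Bn}(\cU\cU_\xi)^{\frac{q+1}2}\dd v\leqslant C\int_0^\infty\e^{(n-1-2\nu)\zeta}\dd\zeta\int_\R\e^{-\nu(|s|+|s-L|)}\dd s=o(\phi(L)).
\]
Put $\Xi:=\cU^{q+1}+(q+1)\cU^q\cU_\xi$. By convexity $f^{q+1}\geqslant\Xi$, and $\Xi\leqslant(q+2)(\cU\cU_\xi)^{\frac{q+1}2}$ on $\{\cU\leqslant\cU_\xi\}$. By symmetry,
\[
\int_{\Bn}f^{q+1}\dd v\geqslant2\int_{\{\cU>\cU_\xi\}}\Xi\dd v=2I+2(q+1)\phi(L)+o(\phi(L)).
\]
Since $\norm f_\lambda^2=2I+2\phi(L)$, it follows that
\[
\delta(f)^2\leqslant\cdich I-2\bigl(2^{\frac2{q+1}}-1\bigr)\phi(L)+o(\phi(L)).
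\]

\emph{Step 2: the distance.} We have $\sqrt I\,m(f)=\phi(s_1)+\phi(s_2)$, where $s_1\leqslant s_2$ are the distances from a maximizing center to $o$ and $\xi$, in some order. Then $s_2\geqslant L/2$ and $|s_2-L|\leqslant s_1$. The maximum is at least $I$, so $\phi(s_1)\to I$ and $s_1\to0$. Hence $\phi(s_2)=(1+o(1))\phi(L)$, and $\sqrt I\,m(f)\leqslant I+\phi(L)+o(\phi(L))$. By \eqref{eq:m}, $\dist(f,\cZ)^2\geqslant I-o(\phi(L))$. Together with Step~1, this shows that the stability quotient of $f$ is less than $\cdich$ for large $L$.
\end{proof}

\subsection{The local channel}\label{ss:localchannel}
Up to a positive factor, the cubic integral of the radial eigenfunction $\cU h$ is
\[
K:=\int_0^\infty\omega zh^3\dd r .
\]
Our aim is the following result.

\begin{proposition}\label{prop:K}
\begin{enumerate}
\item If $q>q_\flat$ and $\lambda\geqslant\alpha$, then $K>0$.
\item If $q\leqslant q_\flat$ and $\lambda<\alpha$, then $K<0$.
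\item For fixed $\lambda<\lambda_1$, $K$ is a real-analytic function of $q\in(1,2^*-1)$, and it is positive for $q$ near $2^*-1$.
\end{enumerate}
\end{proposition}

We say that a function $f(t)$ with exactly one critical point is \emph{steeper on the right} if
\[
|\dot f(t_-)|<|\dot f(t_+)|\qquad\text{whenever }t_-<t_+\text{ and }f(t_-)=f(t_+).
\]
It is \emph{steeper on the left} if the opposite strict inequality always holds.

\subsubsection{The sign of the cubic integral}
Identity \eqref{eq:cubic} below is taken from the proof of \cite[Lemma~5.9]{LSW}. The sign of its integrand is obtained there from a monotonicity property of the ratio of the two slopes of $w$. We show that an inequality between the slopes is enough.

\begin{lemma}\label{lem:skew}
If $w$ is steeper on the right, then $K>0$. If $w$ is steeper on the left, then $K<0$.
\end{lemma}
\begin{proof}
We write $K$ as an integral over heights, compare the phases of $h$ on the two flanks, and then compare the amplitudes.

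\emph{Step 1: an integral over heights.} In this proof $x$ is the variable defined by $\mathrm{d}x=\sqrt z\dd r=w^{\frac{q-1}2}\dd t$. Put $\rho:=\omega\sqrt z=w^{\frac{q+3}2}$ and $v:=F/\rho>0$. Then
\[
h_x=-v,\qquad(\rho v)_x=\gamma\rho h,\qquad K=\int\rho h^3\dd x .
\]
The functions $h$ and $v$ are bounded, the latter by \eqref{eq:F}, and $\rho\to0$ at both ends. Integrating
\[
(\rho vh^2)_x=\gamma\rho h^3-2\rho hv^2,\qquad(\rho v^3)_x=3\gamma\rho hv^2-2v^3\rho_x,
\]
we find $K=\frac4{3\gamma^2}\int v^3\rho_x\dd x$.

By Lemma~\ref{lem:E}, each flank of $w$ can be parametrized by $u:=\log(\max\rho/\rho)\in(0,\infty)$. We mark the left flank by $-$ and the right flank by $+$. Then
\begin{equation}\label{eq:cubic}
K=\frac{4\max\rho}{3\gamma^2}\int_0^\infty\bigl(v_-^3-v_+^3\bigr)\e^{-u}\dd u .
\end{equation}
Let $h_-$ be $h$ on the left flank, and let $h_+$ be $-h$ on the right flank. Both are positive for large $u$. Let $p_\pm$ be the values of $|\mathrm{d}x/\mathrm{d}u|=\frac2{q+3}w^{\frac{q+1}2}/|\dot w|$ on the two flanks. For the rest of the proof primes denote $u$-derivatives. We have
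\begin{equation}\label{eq:flank}
h_\pm'=p_\pm v_\pm,\qquad v_\pm'=v_\pm-\gamma p_\pm h_\pm,\qquad v_+(0)=v_-(0),\qquad h_+(0)=-h_-(0).
\end{equation}
These relations are symmetric in the two flanks. So it suffices to show that $p_+<p_-$ on $(0,\infty)$ implies $v_->v_+$ on $(0,\infty)$.

\emph{Step 2: the phases.} Put $\vartheta_\pm:=h_\pm/v_\pm$ and $W:=\e^{-u}(h_+v_--h_-v_+)$. By \eqref{eq:flank},
\[
W'=\e^{-u}(p_+-p_-)(v_+v_-+\gamma h_+h_-).
\]
For large $u$ this is negative, and $W\to0$ as $u\to\infty$. So $W>0$ for large $u$. At a zero of $W$ in $(0,\infty)$ we have $h_+h_-\geqslant0$, and hence $W'<0$. This is impossible at the largest zero. Thus $W>0$ on $(0,\infty)$, that is, $\vartheta_+>\vartheta_-$.

Next, \eqref{eq:flank} gives $(\e^u\vartheta_\pm)'=\e^up_\pm(1+\gamma\vartheta_\pm^2)>0$, and $\vartheta_++\vartheta_-$ vanishes at $u=0$. Hence $\vartheta_++\vartheta_->0$ for $u>0$. Altogether $\vartheta_+>|\vartheta_-|$ on $(0,\infty)$.

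\emph{Step 3: the amplitudes.} The functions $M_\pm:=v_\pm^2+\gamma h_\pm^2$ agree at $u=0$ and satisfy $M_\pm'=2v_\pm^2$. Thus
\[
(\log M_-)'=\frac2{1+\gamma\vartheta_-^2}>\frac2{1+\gamma\vartheta_+^2}=(\log M_+)',
\]
and $M_->M_+$ for $u>0$. Consequently
\[
v_-^2=\frac{M_-}{1+\gamma\vartheta_-^2}>\frac{M_+}{1+\gamma\vartheta_+^2}=v_+^2,
\]
which proves Lemma~\ref{lem:skew}.
\end{proof}

\subsubsection{From the potential to the ground state}
\begin{lemma}\label{lem:transfer}
If $A\leqslant0$, then $w$ is steeper on the right. If $A>0$ and $V$ is steeper on one side, then $w$ is steeper on the same side.
\end{lemma}
\begin{proof}
For $0<s<\max w$, let $t_-(s)<t_+(s)$ be the two points at which $w=s$, and put $Q(s):=\dot w(t_+)^2-\dot w(t_-)^2$. Then $Q\to0$ as $s\uparrow\max w$, and by \eqref{eq:w}
\[
Q'(s)=2s\bigl(V(t_+)-V(t_-)\bigr).
\]
If $A\leqslant0$, then $Q'<0$ and so $Q>0$, as in \cite{LSW}.

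Let $A>0$, and let $V$ be steeper on the right. By Lemma~\ref{lem:E}, $Q\to0$ also as $s\downarrow0$. If $Q$ is not everywhere positive, it has an interior minimum point $s$ with $Q(s)\leqslant0$. There $V(t_-)=V(t_+)$, so $\dot V(t_-)<0<\dot V(t_+)$ and $|\dot V(t_-)|<|\dot V(t_+)|$. Since also $|\dot w(t_+)|\leqslant|\dot w(t_-)|$,
\[
Q''(s)=2s\Bigl(\frac{|\dot V(t_-)|}{|\dot w(t_-)|}-\frac{|\dot V(t_+)|}{|\dot w(t_+)|}\Bigr)<0 .
\]
This is impossible at a minimum. If $V$ is steeper on the left, we apply the same argument to $-Q$.
\end{proof}

\begin{lemma}\label{lem:well}
Let $A>0$.
\begin{enumerate}
\item If $a>1$ and $A\leqslant B$, then $V$ is steeper on the right.
\item If $a\leqslant1$ and $A>B$, then $V$ is steeper on the left.
\item If $\bar a\leqslant\frac15$ and $\bar a^2A\leqslant a^2B$, then $V$ is steeper on the right.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the increasing variable
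\[
\tau:=\frac{aA\sinh^2r-\bar aB}{A\sinh^2r+B}\in(-\bar a,a).
\]
Then $V$ is a constant multiple of $(\bar a+\tau)^{-\bar a/2}(a-\tau)^{-a/2}$, so
\[
L(\tau):=\log\frac V{\min V}=\int_0^\tau\frac{s\dd s}{(\bar a+s)(a-s)} .
\]
Differentiating $V$ with respect to $t$ gives
\[
\frac{\dot V^2}{V^3}=\frac{\tau^2\cosh^2r}{A\sinh^2r+B}=\frac{aA+\bar aB}{2AB}\,G(\tau),\qquad G(\tau):=\tau^2(1-\chi\tau),\quad\chi:=\frac{A-B}{aA+\bar aB}.
\]
So we must compare $G(\tau_-)$ with $G(\tau_+)$ when $\tau_-<0<\tau_+$ and $L(\tau_-)=L(\tau_+)$.

\emph{Parts (i) and (ii).} We have $(\bar a+s)(a-s)=a\bar a+(a-\bar a)s-s^2$. In case (i), $a>\bar a$ gives $\tau_+>|\tau_-|$, and $\chi\leqslant0$. Hence $G(\tau_+)\geqslant\tau_+^2>\tau_-^2\geqslant G(\tau_-)$. In case (ii), $\tau_+\leqslant|\tau_-|$ and $\chi>0$. Hence $G(\tau_+)<\tau_+^2\leqslant\tau_-^2<G(\tau_-)$.

\emph{Part (iii).} By (i) we may assume $A>B$, so that $0<\chi<1/a$. Also $a\geqslant\frac95$. We have $G'=2a\bar a\,\Pi L'$, where
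\[
\Pi(\tau):=\Bigl(1-\frac32\chi\tau\Bigr)\Bigl(1+\frac\tau{\bar a}\Bigr)\Bigl(1-\frac\tau a\Bigr).
\]
For $-\bar a<\tau<0$ we have $\Pi(\tau)\leqslant\exp\bigl(\tau(\frac1{\bar a}-\frac5{2a})\bigr)<1$. For $0<\tau\leqslant2\bar a$ we have
\[
\Pi(\tau)\geqslant\Bigl(1+\frac\tau{\bar a}\Bigr)\Bigl(1-\frac{5\tau}{2a}\Bigr)\geqslant1+\tau\Bigl(\frac1{\bar a}-\frac{15}{2a}\Bigr)>1 .
\]
Hence $G(\tau_-)<2a\bar aL(\tau_\pm)<G(\tau_+)$ if $\tau_+\leqslant2\bar a$.

Let $\tau_+>2\bar a$. The cubic $G$ has no local minimum on $(0,\infty)$, so $G(\tau_+)\geqslant\min\{G(2\bar a),G(a)\}$. Now $G(2\bar a)>3\bar a^2>G(-\bar a)$, and $G(a)/G(-\bar a)=a^2B/(\bar a^2A)\geqslant1$. Since $G$ is decreasing on the negative axis, $G(\tau_+)\geqslant G(-\bar a)>G(\tau_-)$.
\end{proof}

\subsubsection{Dependence on the exponent}
\begin{lemma}\label{lem:analytic}
For fixed $\lambda<\lambda_1$, the function $q\mapsto K$ is real-analytic on $(1,2^*-1)$.
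\end{lemma}
\begin{proof}
We rewrite the radial problems in a Banach space that does not depend on $q$, and apply the implicit function theorem.

\emph{Step 1: an integral operator.} The radial Green function of $-\Delta_{\Bn}-\lambda$ is $\Gamma(r,s)=\psi_0(\min\{r,s\})\psi_\infty(\max\{r,s\})$, where $\psi_0$ and $\psi_\infty$ solve the homogeneous equation. Here $\psi_0$ is regular at $0$ and is $O(\e^{-\beta_-r})$. The function $\psi_\infty$ is $O(r^{2-n})$ at $0$, and $\e^{\beta_+r}\psi_\infty$ has a limit at infinity. Put $\varphi:=(\cosh r)^{-\beta_+}$. On the space $\mathcal C:=C([0,\infty])$ define
\[
T_qg(r):=\int_0^\infty\frac{\Gamma(r,s)\,\varphi(s)^q\sinh^{n-1}s}{\varphi(r)}\,g(s)\dd s .
\]
For $s>0$ the kernel is continuous in $r\in[0,\infty]$. Since $\beta_++\beta_-=n-1$, it is bounded by $C|\varphi(s)^{q-1}|$, uniformly in $r$. So $T_q$ is compact and depends holomorphically on $q$ for $\operatorname{Re}q>1$. For real $q$, the function $f=\varphi T_qg$ solves $(-\Delta_{\Bn}-\lambda)f=\varphi^qg$. Both $f$ and $\Delta_{\Bn}f$ lie in $L^2(\Bn)$, so $f\in\cH$.

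\emph{Step 2: the ground state.} By Lemma~\ref{lem:decay}, $u_q:=\cU/\varphi$ is a strictly positive element of $\mathcal C$, and it solves $u=T_q(u^q)$. By the same lemma, the nonzero eigenvalues of the compact operator $M_qg:=T_q(u_q^{q-1}g)$ are exactly the numbers $1/\mu_{0,j}$. They are algebraically simple, because $M_q$ is symmetric with respect to $\int\cU^{q-1}\varphi^2g_1g_2\dd v$.

The map $(q,u)\mapsto u-T_q(u^q)$ is analytic for $q>1$ and strictly positive $u$. Its $u$-derivative at $u_q$ is $\mathrm{Id}-qM_q$, which is invertible since $\mu_{0,1}<q<\mu_{0,2}$. The analytic implicit function theorem gives a local analytic branch of positive solutions. By the uniqueness theorem of \cite{MS}, this branch is $q\mapsto u_q$.

\emph{Step 3: the eigenfunction.} It follows that $M_q$ is an analytic family. By the perturbation theory of simple eigenvalues \cite[Chapter~VII]{Kato}, its second largest eigenvalue and the eigenfunction $g_q=u_qh$, normalized by $g_q(0)=u_q(0)$, are analytic in $q$. Hence so is
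\[
K=\int_0^\infty\varphi^{q+1}u_q^{q-2}g_q^3\sinh^{n-1}r\dd r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
We have $B-A=\lambda-\alpha$, and $a>1$ if and only if $q>q_\flat$. In case (i), either $A\leqslant0$ or Lemma~\ref{lem:well}(i) applies. In case (ii), $A>B>0$ and Lemma~\ref{lem:well}(ii) applies. The signs of $K$ now follow from Lemmas~\ref{lem:transfer} and~\ref{lem:skew}.

The analyticity in (iii) is Lemma~\ref{lem:analytic}. As $q\uparrow2^*-1$ with $\lambda$ fixed, $\bar a\to0$, $B\to\frac{(n-2)^2}4$, and $A$ stays bounded. So for $q$ near $2^*-1$, either $A\leqslant0$ or Lemma~\ref{lem:well}(iii) applies, and $K>0$ as before.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strict}}
\begin{proof}[Proof of Theorem~\ref{thm:strict}]
We describe $\cE_\lambda$ in terms of $K$, treat the two ranges of $\lambda$, and then collect the bounds.

\emph{Step 1: reduction to $K$.} If $(q-1)\beta_+\leqslant2$, then $\mu_3=\mu_{2,1}$ by Theorem~\ref{thm:local}. So there is an eigenfunction $R(r)(\theta_1^2-\frac1n)$ for $\mu_3$ with $R>0$. The means of $\theta_1^2$, $\theta_1^4$ and $\theta_1^6$ over the sphere are $\frac1n$, $\frac3{n(n+2)}$ and $\frac{15}{n(n+2)(n+4)}$. As in \cite[Lemma~5.8]{LSW}, the mean of $(\theta_1^2-\frac1n)^3$ is therefore $\frac{8(n-1)(n-2)}{n^3(n+2)(n+4)}>0$, and $q\notin\cE_\lambda$. If $(q-1)\beta_+>2$, the eigenspace of $\mu_3$ is spanned by $\cU h$. Thus, for admissible $(q,\lambda)$,
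\[
q\in\cE_\lambda\quad\Longleftrightarrow\quad(q-1)\beta_+>2\ \text{ and }\ K=0 .
\]
Note that $\beta_+$ is decreasing in $\lambda$ and equals $n-\frac32=\frac2{q_\flat-1}$ at $\lambda_\flat$. Likewise, $\alpha$ is decreasing in $q$ and equals $\lambda_\flat$ at $q_\flat$.

\emph{Step 2: the range $\lambda\geqslant\lambda_\flat$.} If $(q-1)\beta_+>2$, then $q>q_\flat$, and so $\alpha<\lambda_\flat\leqslant\lambda$. Proposition~\ref{prop:K}(i) gives $K>0$. Hence $\cE_\lambda$ is empty.

\emph{Step 3: the range $\lambda<\lambda_\flat$.} Since $\lambda<\lambda_0$, the admissible exponents form the interval $(1,2^*-1)$. For $q\leqslant q_\flat$ we have $\lambda<\lambda_\flat\leqslant\alpha$, so $K<0$ by Proposition~\ref{prop:K}(ii). By part (iii), $K$ is analytic in $q$ and positive near $2^*-1$. Its zeros therefore form a nonempty finite subset of $(q_\flat,2^*-1)$. On this interval $(q-1)\beta_+>2$, so this set of zeros is $\cE_\lambda$. By part (i), its elements satisfy $\lambda<\alpha=\frac{2(n-1)}{q+3}$.

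\emph{Step 4: the bounds.} Propositions~\ref{prop:conc} and~\ref{prop:dich} give $\cBE<\min\{\cconc,\cdich\}$ for all admissible parameters. If $q\notin\cE_\lambda$, we apply Lemma~\ref{lem:expand} to an eigenfunction with positive cubic integral and a small $\ve>0$. This gives $\cBE<\cloc$.
\end{proof}

\section{Existence of extremals}\label{sec:exist}
We follow the compactness scheme of \cite{K25} and \cite[Section~6]{LSW}. At $\lambda=\lambda_1$, bounded sequences in $\cH$ need not be bounded in $H^1(\Bn)$, so Lions' covering argument \cite{Lions} cannot be applied to them directly. We apply it to truncations at small heights.

\begin{lemma}\label{lem:vanish}
Let $\{f_k\}$ be bounded in $\cH$ with $\norm{f_k}_{q+1}\to1$. Suppose that $f_k\circ\varphi_k\rightharpoonup0$ for every sequence of isometries $\varphi_k$. Then $q=2^*-1$ and $\liminf\norm{f_k}_\lambda^2\geqslant S_n$.
\end{lemma}
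\begin{proof}
By density we may take $f_k\in C_c^\infty(\Bn)$. Let $\iota_k$ be the supremum of the integrals of $f_k^2$ over geodesic balls of radius $1$. By Rellich's theorem, $\iota_k\to0$. Put $p:=2+\frac4n$. For $\ve>0$ let $g_k:=(|f_k|-\ve)_+$ and $l_k:=\min\{|f_k|,\ve\}$. Since $\norm{l_k}_\lambda^2\geqslant0$ and $0\leqslant f_k^2-l_k^2\leqslant\ve^{2-p}|f_k|^p$,
\begin{equation}\label{eq:trunc}
\norm{f_k}_\lambda^2\geqslant\int_{\Bn}|\nabla_{\Bn}g_k|^2\dd v-|\lambda|\ve^{2-p}\norm{f_k}_p^p .
\end{equation}
So $\{g_k\}$ is bounded in $H^1(\Bn)$ for each fixed $\ve$. Cover $\Bn$ by unit balls with bounded overlap. Applying the H\"older and Sobolev inequalities on each ball and summing, we get
\[
\norm{g_k}_p^p\leqslant C\iota_k^{2/n}\norm{g_k}_{H^1(\Bn)}^2\longrightarrow0 .
\]
On the other hand, $\norm{l_k}_p^p\leqslant\ve^{2/n}\int|f_k|^{2+2/n}\dd v=O(\ve^{2/n})$ uniformly in $k$. As $\ve$ is arbitrary, $f_k\to0$ in $L^p(\Bn)$. By interpolation, $f_k\to0$ in $L^s(\Bn)$ for all $2<s<2^*$. This forces $q=2^*-1$.

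Now take $\ve=1$. Then $\norm{l_k}_{2^*}^{2^*}\leqslant\norm{f_k}_p^p\to0$, so $\norm{g_k}_{2^*}\to1$. By conformal covariance, $\int|\nabla_{\Bn}g_k|^2\dd v\geqslant\norm{g_k}_{\lambda_0}^2\geqslant S_n\norm{g_k}_{2^*}^2$. The claim follows from \eqref{eq:trunc}.
\end{proof}

\begin{proposition}\label{prop:compact}
For all admissible parameters, every minimizing sequence $\{f_k\}$ for $\cBE$ with $\norm{f_k}_{q+1}=1$ has a subsequence that converges in $\cH$ after composition with isometries.
\end{proposition}
\begin{proof}
We first find a nonzero weak limit and then show that the remainder tends to $0$. By \eqref{eq:m} and the definition of $\cBE$,
\begin{equation}\label{eq:J}
\mathcal J(f):=(1-\cBE)\norm f_\lambda^2+\cBE\,m(f)^2\geqslant S\norm f_{q+1}^2\qquad(f\in\cH).
\end{equation}
We have $\norm{f_k}_\lambda^2-S\leqslant(\cBE+o(1))\norm{f_k}_\lambda^2$ and $0\leqslant\cBE<1$. So $\{f_k\}$ is bounded, and $\mathcal J(f_k)\to S$.

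\emph{Step 1: a nonzero weak limit.} Suppose that the hypothesis of Lemma~\ref{lem:vanish} holds. Then $m(f_k)\to0$ and $q=2^*-1$, and $\mathcal J(f_k)\to S$ gives $(1-\cBE)S_n\leqslant S$. This contradicts Proposition~\ref{prop:conc}. So after applying isometries and passing to a subsequence, $f_k\to f\neq0$ weakly and almost everywhere.

Put $r_k:=f_k-f$. Then $\norm{f_k}_\lambda^2=\norm f_\lambda^2+\norm{r_k}_\lambda^2+o(1)$. By the Brezis--Lieb lemma \cite{BL83}, the numbers $s_1:=\norm f_{q+1}^2>0$ and $s_2:=\lim\norm{r_k}_{q+1}^2$ satisfy
\[
s_1^{\frac{q+1}2}+s_2^{\frac{q+1}2}=1 .
\]

\emph{Step 2: the pairing.} We claim that
\begin{equation}\label{eq:max}
m(f_k)\geqslant\max\{m(f),m(r_k)\}-o(1).
\end{equation}
The bound by $m(f)$ follows from weak convergence. Choose centers $\xi_k$ that realize $m(r_k)$ up to $o(1)$. Along a subsequence on which $\xi_k$ converges, $m(r_k)\to0$. Along a subsequence on which $d(o,\xi_k)\to\infty$, we have $\ip f{\cU_{\xi_k}}\to0$. In both cases $m(f_k)\geqslant m(r_k)-o(1)$, which proves \eqref{eq:max}.

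\emph{Step 3: the remainder.} By \eqref{eq:J}, \eqref{eq:max} and \eqref{eq:m},
\begin{align*}
S(s_1+s_2)&\leqslant\mathcal J(f)+\mathcal J(r_k)+o(1)\leqslant\mathcal J(f_k)+\cBE\min\{m(f)^2,m(r_k)^2\}+o(1)\\
&\leqslant S+\cBE\,S\min\{s_1,s_2\}+o(1).
\end{align*}
The function $s\mapsto(1-s^{\frac{q+1}2})^{\frac2{q+1}}$ is concave, so on $[0,2^{-\frac2{q+1}}]$ it lies above its chord. This means that $s_1+s_2-1\geqslant\cdich\min\{s_1,s_2\}$. Since $\cBE<\cdich$, we conclude that $s_2=0$ and $s_1=1$. Using \eqref{eq:max} and \eqref{eq:J} once more,
\[
S+o(1)=\mathcal J(f_k)\geqslant\mathcal J(f)+(1-\cBE)\norm{r_k}_\lambda^2-o(1)\geqslant S+(1-\cBE)\norm{r_k}_\lambda^2-o(1).
\]
Hence $r_k\to0$ in $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:compact}, there is a minimizing sequence $\{f_k\}$ that converges in $\cH$ to some $f\neq0$. If $f\notin\cZ$, then $f$ attains $\cBE$ by continuity, and $\cBE>0$ because $\delta(f)>0$. If $f\in\cZ$, then $\sigma(f_k)\to0$, so $\cBE=\cloc$, which is positive by Theorem~\ref{thm:local}.

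For $q\notin\cE_\lambda$, Theorem~\ref{thm:strict} excludes the second alternative, and its description of $\cE_\lambda$ gives (i)--(iii). For $q\in\cE_\lambda$ we have $(q-1)\beta_+>2$, so $\cloc=1-q/\mu_{0,2}$. This gives the last assertion.
\end{proof}

\end{document}
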